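\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{rema}{Remark}
\newtheorem{defi}{Definition}
\newtheorem{lemm}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}

\newcommand{\bbox}{\nolinebreak\hfill$\blacksquare$\medbreak\par}
\newcommand{\inn}{\mathbin{\lrcorner}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\title{A pointwise proof of the equations of motion of forms in finite
dimensional Hamiltonian field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of H\'elein and Kouneiher which expresses
the differential of an observable form of any degree, along a solution of the
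Hamilton equations, as a Poisson $\mathfrak{p}$-bracket. The Hamilton equations
and the bracket equations both state that certain values of a single covector
are zero. The proof takes place in one tangent space, treats all degrees
together, applies unchanged to constrained systems and yields the converse. The
same covector gives the variational principles and the equivalence with the
Lagrangian problem. Forms of low degree and the Maxwell field serve as examples.
\end{abstract}

\section{Introduction}

For a point particle, one passes from Hamilton's equations to the law
$df/dt=\{H,f\}$ by evaluating an equality of covectors on the Hamiltonian vector
field of $f$. For a field on an $n$-dimensional space-time, the covariant
theories of Carath\'eodory \cite{Ca}, De Donder \cite{DD} and Weyl \cite{We},
brought into one framework by Dedecker \cite{De}, replace the trajectory by an
$n$-dimensional submanifold $\Gamma$ of a finite dimensional phase space.
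Observables become differential forms. For forms of degree $n-1$ the argument of
mechanics carries over, by means of the Hamilton--Cartan form of the field
equations \cite{GS,GIMM}. Bracket formulations in this degree, with their
converses, can be found in \cite{CM,GMM}.

Forms of lower degree, such as the field itself or a gauge potential, were
studied by Kanatchikov \cite{Ka} in the De Donder--Weyl theory. H\'elein and
Kouneiher \cite{HK} defined $\mathfrak{p}$-brackets on the whole of Dedecker's
phase space, with the help of a Grassmann-valued form ${}^sa$ attached to each
observable form $a$. Their main result, Theorem 3 of \cite{HK}, reads
\begin{equation}\label{main}
\int_D da=\int_{D_\Gamma}\{\cH\omega,{}^sa\}_s .
\end{equation}
Here $\Gamma$ is a solution, $a$ has degree $r-1$ with $1\le r\le n$, and
$D\subset\Gamma$ is an oriented submanifold of dimension $r$. The case $r=n$ is
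their Theorem 2, and their Corollary 1 is a version for the so-called admissible
forms.

The proof in \cite{HK} has several stages. The Hamilton equations are first
written as a congruence modulo an ideal. The missing components are then
computed (Lemma 1 there). Next $D$ is parametrized, and the integrals are
expanded into double sums weighted by Jacobian minors. A further lemma deals with
admissible forms. Later treatments of lower degrees concern other brackets and
bring in more structure: a copolarization in \cite{HKb}, and graded Dirac
structures in \cite{LI,LMGI}.

In this paper we show that the argument of mechanics suffices in every degree.
To any graph $\Gamma$, whether or not it is a solution, we attach a covector $E$
at each of its points. The Hamilton equations say that $E=0$, and each component
of the difference of the two integrands in (\ref{main}) is, up to sign, one value
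of $E$. No ideal, parametrization or integral is used, and no result of
\cite{HK} is assumed.

The ingredients have a history. The equation $E=0$ is the Hamilton--Cartan
equation, and the remark that it need only be tested on vertical vectors is
classical \cite{GS,GIMM}. So for $r=n$ our proof is the known one. Multiplying
$a$ by differentials of space-time coordinates is the idea behind the definitions
of \cite{HK}, and the exchange of $d\cH\wedge\omega$ with the pataplectic form
occurs there under the integral sign. Our contribution is the reduction of the
whole theorem to the pointwise identity (\ref{key}), whose proof is the same for
all $r$.

In Section 2 we introduce $E$ and relate it to the Hamilton equations. We also
use it to recover Theorem 1 of \cite{HK} and the link with the Lagrangian
problem. In Section 3 we prove (\ref{main}), its variants and a converse; only
Subsections 2.1 and 2.2 are needed for this. Section 4 contains two examples.

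\section{The Hamiltonian formalism}

\subsection{Notations}

All objects are smooth. Let $\cX$ and $\cY$ be manifolds of dimensions $n\ge1$
and $k\ge1$, and let $\omega$ be a volume form on $\cX$. We use local coordinates
$(q^\mu)=(x^1,\dots,x^n,y^1,\dots,y^k)$ with $\omega=dx^1\wedge\dots\wedge dx^n$,
and we write $\partial_\alpha=\partial/\partial x^\alpha$. Multi-indices are
increasing, and $dq^K=dq^{\mu_1}\wedge\dots\wedge dq^{\mu_n}$ for
$K=(\mu_1,\dots,\mu_n)$. The phase space $\cM=\Lambda^nT^\star(\cX\times\cY)$ has
coordinates $(q^\mu,p_K)$. It carries the Cartan--Poincar\'e and pataplectic
forms
\[
\theta=\sum_Kp_K\,dq^K,\qquad \Omega=d\theta=\sum_Kdp_K\wedge dq^K .
\]
We fix an arbitrary function $\cH$ on an open set $\cO\subset\cM$ and put
\[
\Psi:=d(\theta-\cH\omega)=\Omega-d\cH\wedge\omega .
\]
Interior products fill the first slots:
$(V_1\wedge\dots\wedge V_j)\inn\beta=\beta(V_1,\dots,V_j,\,\cdot\,,\dots,\cdot\,)$.

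A {\em graph} $\Gamma$ is the image of a map $\sigma:x\mapsto(x,u(x),p(x))$ from
an open subset of $\cX$ into $\cO$. Its tangent spaces have the basis
$X_\alpha=\partial\sigma/\partial x^\alpha$, for which
$dx^\alpha(X_\beta)=\delta^\alpha_\beta$. A vector $\xi$ is {\em vertical} if
$dx^\alpha(\xi)=0$ for all $\alpha$. In that case $\xi\inn\omega=0$, and so
\begin{equation}\label{vert}
\xi\inn(d\cH\wedge\omega)=d\cH(\xi)\,\omega .
\end{equation}

\subsection{Hamilton equations and the pataplectic form}

Along a graph consider the Jacobians
\[
\Delta^K=\frac{\partial(q^{\mu_1},\dots,q^{\mu_n})}{\partial(x^1,\dots,x^n)},
\qquad
\Delta_\nu=\sum_{\alpha}\ \sum_{K:\,\mu_\alpha=\nu}
\frac{\partial(q^{\mu_1},\dots,p_K,\dots,q^{\mu_n})}{\partial(x^1,\dots,x^n)},
\]
where $p_K$ stands in the place of $q^{\mu_\alpha}$. The Hamilton equations,
which form system (11) of \cite{HK}, are
\begin{equation}\label{ham}
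\Delta^K=\frac{\partial\cH}{\partial p_K},\qquad
\Delta_{n+i}=-\frac{\partial\cH}{\partial y^i}.
\end{equation}

\begin{defi}
At each point $m$ of a graph $\Gamma$, the covector $E\in T^\star_m\cM$ is given by
\[
E(\xi):=\Psi(\xi,X_1,\dots,X_n).
\]
\end{defi}

\begin{lemm}\label{lem}
A graph satisfies (\ref{ham}) if and only if $E=0$.
\end{lemm}
{\bf Proof} By (\ref{vert}) and $\omega(X_1,\dots,X_n)=1$,
\begin{equation}\label{comp}
E\Big(\frac{\partial}{\partial p_K}\Big)=\Delta^K-\frac{\partial\cH}{\partial p_K},
\qquad
E\Big(\frac{\partial}{\partial y^i}\Big)=-\Delta_{n+i}-\frac{\partial\cH}{\partial y^i}.
\end{equation}
The sign of $\Delta_{n+i}$ comes from exchanging the factors $dp_K$ and $dy^i$ in
$dp_K\wedge dq^K$. Moreover $E(X_\alpha)=0$ by antisymmetry. The vectors
$\partial/\partial p_K$, $\partial/\partial y^i$ and $X_\alpha$ form a basis of
$T_m\cM$, whence the result. \bbox

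\begin{rema}
The relation $E=0$ is equation (19) of \cite{HK}. It is also the completed
system (13) there, which adds to (\ref{ham}) the vanishing of
$E(\partial_\beta)=-\Delta_\beta-d\cH(\partial_\beta-X_\beta)$. Thus all the
forms of the Hamilton equations used in that paper define the same solutions.
\end{rema}

\subsection{Variational formulations}

Let $\Gamma\subset\cO$ be an oriented $n$-dimensional submanifold with
$\omega_{|\Gamma}>0$. It is locally a graph. The covector $E$ does not depend on
the chart, since $X_1\wedge\dots\wedge X_n$ is the only tangent $n$-vector on
which $\omega$ equals $1$. Variations have compact support, and we set
$\epsilon:=p_{1\dots n}$. The next statement is Theorem 1 of
\cite{HK}.\footnote{We read $\omega_{|\Gamma}>0$ for the misprint
$\Omega_{|\Gamma}>0$, and we make explicit that the constrained problem concerns
submanifolds of a level set of $\cH$. The condition
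$\partial\cH/\partial\epsilon=1$ holds for the Hamiltonians of \cite{HK}, by
Proposition \ref{leg} below.}

\begin{prop}\label{var}
{\bf a)} $\Gamma$ satisfies (\ref{ham}) if and only if it is critical for
$\cA[\Gamma]=\int_\Gamma(\theta-\cH\omega)$.\\
{\bf b)} Suppose that $\partial\cH/\partial\epsilon=1$ and that $\Gamma$ lies in
a level set $\Sigma$ of $\cH$. Then $\Gamma$ satisfies (\ref{ham}) if and only if
it is critical for $\int_\Gamma\theta$ among submanifolds of $\Sigma$.
\end{prop}
{\bf Proof} By the formulas of Cartan and Stokes, the variation of $\cA$ in the
direction $\xi$ is
\begin{equation}\label{first}
\delta\cA=\int_\Gamma\xi\inn\Psi=\int_\Gamma E(\xi)\,\omega ,
\end{equation}
and a) follows from Lemma \ref{lem}. In b), the forms $\Psi$ and $d\theta$ have
the same restriction to the hypersurface $\Sigma$. So $\Gamma$ is a constrained
critical point exactly when $E$ vanishes on $T\Sigma$. The vector
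$\partial/\partial\epsilon$ is transverse to $\Sigma$, and
$E(\partial/\partial\epsilon)=1-1=0$ by (\ref{comp}). Hence this condition is
again $E=0$. \bbox

\subsection{Hamiltonians given by a Legendre correspondence}

Let $L(q,v)$ be a Lagrangian, where $v=(v^i_\alpha)\in T_y\cY\otimes T_x^\star\cX$,
and let $\cL[u]=\int L(x,u,du)\,\omega$. Put
\[
z(v)=\bigwedge_{\alpha=1}^n\Big(\partial_\alpha+\sum_iv^i_\alpha
\frac{\partial}{\partial y^i}\Big),\qquad
W(q,v,p)=\langle p,z(v)\rangle-L(q,v).
\]
In this subsection we assume the generalized Legendre condition of \cite{HK}: for
$(q,p)\in\cO$ the function $W(q,\cdot\,,p)$ has exactly one critical point
$\cV(q,p)$, which depends smoothly on $(q,p)$. We take
$\cH(q,p)=W(q,\cV(q,p),p)$. The following result is obtained by a coordinate
computation in Subsection 2.4 of \cite{HK}; see also \cite{HKa}. We use the
classical argument based on the Weierstrass excess function, which is $-R$ below.

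\begin{prop}\label{leg}
One has $\partial\cH/\partial\epsilon=1$. The first group of equations in
(\ref{ham}) holds if and only if $du=\cV(q,p)$ along $\Gamma$. When it does, the
second group holds if and only if $u$ is critical for $\cL$.
\end{prop}
{\bf Proof} Let $R(q,v,p)=W(q,v,p)-\cH(q,p)$. Both $R$ and $\partial R/\partial v$
vanish on the submanifold $v=\cV(q,p)$. The $v$-directions are complementary to
this submanifold, so $dR=0$ at each of its points. In particular
$\partial\cH/\partial p_K=dq^K(z(\cV))$, which equals $1$ for $K=(1,\dots,n)$.
Since $\Delta^K=dq^K(z(du))$ and $z$ is injective, the first group means that
$du=\cV$.

On any graph $\theta(X_1,\dots,X_n)=\langle p,z(du)\rangle$, so that
\[
\cA[\Gamma]=\cL[u]+\int R(q,du,p)\,\omega .
\]
If $du=\cV$, the last term has zero first variation. Then $\delta\cA=\delta\cL$
for every variation $(\delta u,\delta p)$, and we conclude by (\ref{first}) and
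(\ref{comp}). \bbox

\section{Poisson $\mathfrak{p}$-brackets and the dynamics of forms}

\subsection{Observable forms and their brackets}

We return to an arbitrary $\cH$ and recall the definitions of \cite{HK}. Let
$1\le r\le n$ (this integer is called $p$ there). The letter $I$ denotes a
multi-index of length $n-r$ in $\{1,\dots,n\}$, and $dx^I$, $\partial_I$, $X_I$
are the corresponding exterior products. Since everything is local, forms need
only be defined on an open set lying over a chart of $\cX$.

\begin{defi}
An $(r-1)$-form $a$ is {\em observable} if for each $I$ there is a vector field
$\xi_I$ such that
\begin{equation}\label{obs}
d(dx^I\wedge a)=-\xi_I\inn\Omega .
\end{equation}
It is {\em admissible} if all the $\xi_I$ are vertical. Given a graph $\Gamma$,
we set
\begin{align}
\{\cH\omega,a\}_\Gamma&:=-\sum_I\big((X_I\wedge\xi_I)\inn
(d\cH\wedge\omega)\big)_{|\Gamma},\label{br1}\\
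\{\cH\omega,a\}&:=-\sum_I(\partial_I\wedge\xi_I)\inn(d\cH\wedge\omega).\label{br2}
\end{align}
\end{defi}

In \cite{HK} the space of observable forms is denoted $\mathfrak{P}^{r-1}\cM$,
and $\xi_I$ is denoted $\Xi(dx^I\wedge a)$. By Definition 4 of that paper, the
right hand side of (\ref{main}) is the integral over $D$ of the $r$-form
(\ref{br1}). The bracket (\ref{br2}) is that of Definition 5 there. If $r=n$,
then $I$ is empty, (\ref{br2}) is the external $\mathfrak{p}$-bracket
$-\Xi(a)\inn d(\cH\omega)$, and (\ref{br1}) is its restriction to $\Gamma$.

\subsection{The dynamical equations}

The following statement contains Theorem 2, Theorem 3 and Corollary 1 of
\cite{HK}.

\begin{theo}\label{thm}
Let $\Gamma$ be a graph satisfying (\ref{ham}), and let $a$ be an observable
$(r-1)$-form, $1\le r\le n$. Then
\[
da_{|\Gamma}=\{\cH\omega,a\}_\Gamma .
\]
In particular (\ref{main}) holds for every oriented $r$-dimensional submanifold
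$D\subset\Gamma$ on which either integral exists. If $r=n$, or if $a$ is
admissible, then also $da_{|\Gamma}=\{\cH\omega,a\}_{|\Gamma}$.
\end{theo}
{\bf Proof} We evaluate both sides on $X_J$, where $J$ is a multi-index of length
$r$. Let $I$ be the complement of $J$. Every other multi-index of length $n-r$
meets $J$, so its term in (\ref{br1}) has a repeated argument. Hence
\[
\{\cH\omega,a\}_\Gamma(X_J)=-(d\cH\wedge\omega)(X_I\wedge\xi_I\wedge X_J).
\]
By $dx^\alpha(X_\beta)=\delta^\alpha_\beta$ and (\ref{obs}),
\[
da(X_J)=(dx^I\wedge da)(X_I\wedge X_J)=-\Omega(X_I\wedge\xi_I\wedge X_J),
\]
because moving $d$ past $dx^I$ and moving $\xi_I$ past $X_I$ each cost
$(-1)^{n-r}$. Subtracting, we find that on any graph
\begin{equation}\label{key}
\big(\{\cH\omega,a\}_\Gamma-da\big)(X_J)=\Psi(X_I\wedge\xi_I\wedge X_J)=\pm E(\xi_I).
\end{equation}
On a solution this is zero by Lemma \ref{lem}.

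The last assertion is immediate for $r=n$. If $a$ is admissible, then
(\ref{vert}) gives
\begin{equation}\label{explicit}
\{\cH\omega,a\}=(-1)^{n-r+1}\sum_Id\cH(\xi_I)\ \partial_I\inn\omega ,
\end{equation}
and it gives the same expression for (\ref{br1}), since
$X_I\inn\omega=\partial_I\inn\omega$. \bbox

As (\ref{key}) does not assume the Hamilton equations, it can be read backwards.

\begin{coro}
A graph satisfies (\ref{ham}) as soon as $da_{|\Gamma}=\{\cH\omega,a\}_{|\Gamma}$
holds, in each chart, for the $(n-1)$-forms
$q^{\mu_1}dq^{\mu_2}\wedge\dots\wedge dq^{\mu_n}$ and
$\frac{\partial}{\partial y^i}\inn\theta$.
\end{coro}
{\bf Proof} These forms satisfy (\ref{obs}) with the vector fields
$-\partial/\partial p_K$ and $\partial/\partial y^i$ respectively. Apply
(\ref{key}) and (\ref{comp}). \bbox

\begin{rema}\label{gen}
Let $\cM$ be replaced by any manifold with a submersion to $\cX$, and $\Omega$ by
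any $(n+1)$-form on it. Call a section a solution if $E$ vanishes on vertical
vectors. Then $E=0$, since $E(X_\alpha)=0$, and Theorem \ref{thm} holds with the
same proof, for any choice of the $\xi_I$ in (\ref{obs}). Neither closedness nor
nondegeneracy of $\Omega$ is used. This covers the De Donder--Weyl submanifold
and the constraint submanifolds of gauge theories.
\end{rema}

\section{Examples}

\subsection{Forms of low degree without constraints}

Let $p^\alpha_i$ be the coefficient of $dy^i\wedge(\partial_\alpha\inn\omega)$ in
$\theta$. The $0$-form $y^i$ is admissible: if $I$ is the complement of $\alpha$,
then $\xi_I=(-1)^\alpha\partial/\partial p^\alpha_i$. Since
$\partial_I\inn\omega=(-1)^{n-\alpha}dx^\alpha$, formula (\ref{explicit}) gives
\[
\{\cH\omega,y^i\}=\sum_\alpha\frac{\partial\cH}{\partial p^\alpha_i}\,dx^\alpha .
\]
The resulting equation of motion belongs to the first group in (\ref{ham}).
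Identity (\ref{key}) shows that this is typical of low degrees.

\begin{prop}
On $\cO\subset\Lambda^nT^\star(\cX\times\cY)$, and for $r<n$, the equality
$da_{|\Gamma}=\{\cH\omega,a\}_{|\Gamma}$ holds for every observable $(r-1)$-form
$a$ and every graph satisfying the first group of equations in (\ref{ham}).
\end{prop}
{\bf Proof} We first argue as in Lemma 5 of \cite{HK}. Choose $\alpha\in I$. By
(\ref{obs}), $dx^\alpha\wedge(\xi_I\inn\Omega)=0$. The terms containing $dp_K$
give $dx^\alpha\wedge(\xi_I\inn dq^K)=0$ for all $K$. For $\nu\ne\alpha$ there is
a $K$ which contains $\nu$ but not $\alpha$, and it yields $dq^\nu(\xi_I)=0$. The
choice $K=(1,\dots,n)$ yields $dx^\alpha(\xi_I)=0$. So $\xi_I$ is a combination
of the $\partial/\partial p_K$. Hence $a$ is admissible, $E(\xi_I)=0$ by
(\ref{comp}), and we conclude by (\ref{key}). \bbox

In the setting of Proposition \ref{leg}, these equations therefore hold along any
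Legendre lift of a map $u$, critical or not.

\subsection{The Maxwell field}

Constraints change the picture. We take the phase space of Subsection 5.3 of
\cite{HK} over Minkowski space $\mathbb{R}^n$, $n\ge2$, and use Remark \ref{gen}.
The coordinates are $x^\alpha$, $A_\alpha$, $\epsilon$ and $p^{\alpha\beta}$ for
$\alpha<\beta$. We set $p^{\beta\alpha}=-p^{\alpha\beta}$ and lower indices with
the metric. Given a current $j^\alpha(x)$, let
\[
A=\sum_\alpha A_\alpha dx^\alpha,\qquad
\pi=\sum_{\alpha<\beta}p^{\alpha\beta}\,
\partial_\alpha\inn(\partial_\beta\inn\omega),
\]
\[
\Omega=d\epsilon\wedge\omega+dA\wedge d\pi,\qquad
\cH=\epsilon-\frac12\sum_{\alpha<\beta}p_{\alpha\beta}p^{\alpha\beta}
+\sum_\alpha j^\alpha A_\alpha .
\]
We have $\frac{\partial}{\partial A_\alpha}\inn\Omega=-d(dx^\alpha\wedge\pi)$, so
the $(n-2)$-form $\pi$ is admissible, with
$\xi_\alpha=\partial/\partial A_\alpha$. For the $1$-form $A$, let $I$ be the
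complement of $(\alpha,\beta)$, and define $c=\pm1$ by
$\partial_\alpha\inn(\partial_\beta\inn\omega)=c\,dx^I$. Then
\[
\xi_I=(-1)^{n+1}c\,\frac{\partial}{\partial p^{\alpha\beta}},\qquad
\partial_I\inn\omega=-c\,dx^\alpha\wedge dx^\beta ,
\]
and $A$ is admissible too. By Theorem \ref{thm} and (\ref{explicit}), along a
solution
\[
dA=\sum_{\alpha<\beta}p_{\alpha\beta}\,dx^\alpha\wedge dx^\beta,\qquad
d\pi=\sum_\alpha j^\alpha\,\partial_\alpha\inn\omega .
\]
The first relation identifies $p_{\alpha\beta}$ with
$F_{\alpha\beta}=\partial_\alpha A_\beta-\partial_\beta A_\alpha$. The second is
then Maxwell's equation $\sum_\alpha\partial_\alpha F^{\alpha\beta}=j^\beta$.

\section{Conclusion}

The formulations of the dynamics given in \cite{HK} all test the covector $E$.
The Hamilton equations test it on coordinate vectors, the variational principles
on compactly supported vector fields, and the bracket equations on the fields
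$\xi_I$ of an observable form. The degree of the form only determines which
vectors are available for the test, and this is why one computation covers all
degrees.

\end{document}
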